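\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=black,bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Alt{\mathfrak{A}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
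\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\capa}{cap}

\title{Matrix multiplication via simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Cohn--Umans approach bounds the exponent $\omega$ of matrix multiplication using subsets of a finite group that satisfy the triple product property. Blasiak, Cohn, Grochow, Pratt, and Umans showed that groups of Lie type cannot prove $\omega=2$ in this way, and asked whether the alternating groups can be ruled out too.

We show that, with finitely many exceptions, no nonabelian finite simple group can prove any bound better than the trivial one, $\omega\le 3$. This holds even for the simultaneous triple product property. It follows that no family of finite simple groups can prove $\omega=2$ via the triple product property.

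For the symmetric and alternating groups of degree $n$, we show that the largest construction falls short of the packing bound by a factor of $e^{\Theta(n)}$. The proof takes place in characteristic $2$, and it also rules out $\omega=2$ for arbitrary direct products of these groups. For groups of Lie type, we sharpen the known Fourier-analytic barrier using fourth moments of matrix coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\omega$ be the infimum of the real numbers $\alpha$ such that two $n\times n$ complex matrices can be multiplied with $O(n^\alpha)$ arithmetic operations. Trivially $2\le\omega\le3$. The current record is $\omega\le 9/4$ \cite{OpenAI}, and it is conjectured that $\omega=2$.

Cohn and Umans \cite{CU} showed that three subsets of a finite group satisfying the \emph{triple product property} lead to an inequality for $\omega$. This inequality was extended in \cite{CKSU} to several triples satisfying the \emph{simultaneous triple product property}, and it was used there to prove $\omega<2.41$. A series of barrier results has since narrowed down the groups in which one could hope to reach $\omega=2$. Abelian groups of bounded exponent are excluded by \cite{BCCGNSU}, many nilpotent groups by \cite{BCCGU}, and powers of a fixed group by \cite{Sawin}.

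The finite simple groups were taken up by Blasiak, Cohn, Grochow, Pratt, and Umans \cite{BCGPU}. Building on Gowers' work on quasirandom groups \cite{Gowers}, they proved that subsets with the triple product property in a nonabelian group $G$ satisfy
\begin{equation}\label{eq:old}
|S|\,|T|\,|U|\le \frac{|G|^{3/2}}{n(G)^{1/2}}+|G|,
\end{equation}
where $n(G)$ is the least dimension greater than $1$ of an irreducible representation. They deduced that there is an $\varepsilon>0$ such that no group of Lie type can prove $\omega<2+\varepsilon$.

For the alternating group $\Alt_n$, inequality \eqref{eq:old} saves a factor of only about $\sqrt n$, whereas ruling out $\omega=2$ calls for a factor of $e^{\Omega(\sqrt n)}$. Whether these groups can be ruled out is the final open problem in \cite{BCGPU}. They are a natural test case, since the symmetric groups $\Sym_n$ contain triples with $|S|\,|T|\,|U|=|\Sym_n|^{3/2-o(1)}$ \cite{CU}. A barrier was known when the three sets are Young subgroups \cite{BCCGU}, but to our knowledge not for general subsets, or even for general subgroups.

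\subsection{Results}

Our main result (Theorem~\ref{thm:main}) is that all but finitely many nonabelian finite simple groups cannot prove $\omega<3$, even via the simultaneous triple product property. Compared with the barrier in \cite{BCGPU}, it covers the alternating groups, it allows simultaneous constructions, and for all sufficiently large simple groups it replaces $2+\varepsilon$ with the optimal threshold $3$. The remaining finitely many groups cannot approach $\omega=2$, and so no family of finite simple groups can prove $\omega=2$ via the triple product property (Corollary~\ref{cor:main}).

The principal new ingredient is a bound for symmetric groups (Theorem~\ref{thm:sym}). It implies that for large $n$, any subsets of $\Sym_n$ with the triple product property satisfy
\[
(|S|\,|T|\,|U|)^{2/3}\le n!\,e^{-n/800}.
\]
The construction in \cite{CU} shows that this is sharp apart from the constant in the exponent. Our proof uses the Murphy basis of $\F_2[\Sym_n]$, whose elements are sums over cosets of Young subgroups. A parity argument shows that a product of three such elements can involve the identity only if their shapes satisfy a certain linear inequality. That inequality is an equality for staircase shapes, and it fails by a wide margin for the shape of a typical basis element, which is the limit shape of Logan--Shepp \cite{LS} and Vershik--Kerov \cite{VK}.

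The resulting bound is multiplicative. We use this to show that arbitrary direct products of symmetric groups, alternating groups, and groups of bounded order cannot prove $\omega=2$ (Corollary~\ref{cor:products}). By contrast, it is noted in \cite{BCCGU} that the argument given there for Young subgroups breaks down for a product of two symmetric groups.

For groups of Lie type, the computation in the proof of \cite[Corollary~3.4]{BCGPU} already shows that the best provable bound is at least $3-o(1)$ as the rank grows. Our task is to reach $3$ exactly, for every rank. The difficulty lies in the linear, unitary, and symplectic groups, for which $n(G)$ is about as large as the number of conjugacy classes and \eqref{eq:old} is on the borderline. We give two refinements of \eqref{eq:old} (Theorem~\ref{thm:fourier}), and together they settle these cases (Theorem~\ref{thm:lie}).

We do not determine the finite set of exceptions, and we do not rule out direct products of groups of Lie type of unbounded order.

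\subsection{Outline}

Section~\ref{sec:background} recalls the group-theoretic approach and reduces our barriers to bounds on a single quantity. Section~\ref{sec:perm} treats symmetric and alternating groups, and Section~\ref{sec:lie} treats groups of Lie type and completes the proof of the main theorem. Section~\ref{sec:open} lists some open problems.

\section{Background}\label{sec:background}

All groups are finite. We write $\irr(G)$ for the set of irreducible complex representations of $G$ up to equivalence, $d_\pi$ for the dimension of $\pi$, and $k(G)=|\irr(G)|$ for the number of conjugacy classes.

\begin{definition}[\cite{CU,CKSU}]\label{def:stpp}
Finitely many triples $(S_i,T_i,U_i)$ of nonempty subsets of $G$ satisfy the \emph{simultaneous triple product property} (STPP) if for all indices $i,j,l$ and all $(s,t)\in S_i\times T_i$, $(t',u)\in T_j\times U_j$, and $(u',s')\in U_l\times S_l$,
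\[
(s^{-1}t)(t'^{-1}u)(u'^{-1}s')=1 \implies i=j=l,\ s=s',\ t=t',\ u=u'.
\]
For a single triple, this is the \emph{triple product property}.
\end{definition}

Throughout, we set $v_i=|S_i|\,|T_i|\,|U_i|$.

\begin{theorem}[{\cite[Theorem~5.5]{CKSU}}]\label{thm:cksu}
If the triples $(S_i,T_i,U_i)$ satisfy the STPP in $G$, then
\begin{equation}\label{eq:cksu}
\sum_i v_i^{\omega/3}\le\sum_{\pi\in\irr(G)}d_\pi^{\omega}.
\end{equation}
\end{theorem}

We say that $G$ \emph{cannot prove $\omega<\alpha_0$} if, for every STPP construction in $G$, inequality \eqref{eq:cksu} is true with $\omega$ replaced by any $\alpha\in[2,\alpha_0]$. We will establish this by bounding the following quantity.

\begin{definition}
The \emph{capacity} $\capa(G)$ is the maximum of $\sum_i v_i^{2/3}$ over all STPP constructions in $G$.
\end{definition}

Clearly $\capa(H)\le\capa(G)$ when $H$ is a subgroup of $G$. The next lemma is the convexity argument from \cite[Corollary~3.4]{BCGPU}.

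\begin{lemma}\label{lem:criterion}
If $\capa(G)\le |G|/k(G)^{\delta}$ with $0<\delta<1$, then $G$ cannot prove $\omega<2/(1-\delta)$. In particular, if $\capa(G)\le|G|/k(G)^{1/3}$, then $G$ cannot prove $\omega<3$.
\end{lemma}

\begin{proof}
Let $k=k(G)$ and $2\le\alpha\le2/(1-\delta)$. Since $\sum_\pi d_\pi^2=|G|$ and $x\mapsto x^{\alpha/2}$ is convex,
\[
\sum_i v_i^{\alpha/3}\le\Big(\sum_i v_i^{2/3}\Big)^{\alpha/2}\le |G|^{\alpha/2}k^{-\delta\alpha/2}\le|G|^{\alpha/2}k^{1-\alpha/2}\le\sum_\pi d_\pi^\alpha.\qedhere
\]
\end{proof}

Given an STPP construction, let
\[
A_i=S_i^{-1}T_i,\qquad B_i=T_i^{-1}U_i,\qquad C_i=U_i^{-1}S_i,
\]
and let $A$, $B$, and $C$ be the respective unions over $i$. Each element of $A$ has the form $s^{-1}t$ for a unique $i$ and a unique $(s,t)\in S_i\times T_i$, as one sees by taking $l=j$ and $u'=u$ in Definition~\ref{def:stpp}. The same holds for $B$ and $C$. The solutions of $abc=1$ in $A\times B\times C$ are exactly the $\sum_i v_i$ triples $(s^{-1}t,\,t^{-1}u,\,u^{-1}s)$ with $(s,t,u)\in S_i\times T_i\times U_i$ for some $i$. Because $v_i^2=|A_i|\,|B_i|\,|C_i|$, H\"older's inequality gives
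\begin{equation}\label{eq:holder}
\Big(\sum_i v_i\Big)^{2/3}\le\sum_i v_i^{2/3}\le(|A|\,|B|\,|C|)^{1/3}.
\end{equation}
In particular, $\capa(G)\le|G|$. This is the \emph{packing bound}.

\section{Barriers for permutation groups}\label{sec:perm}

We first describe a general way to bound the capacity using modular group algebras, and then we carry it out for $\Sym_n$.

\subsection{A modular barrier}

Let $p$ be a prime, and let $\tau\colon\F_p[G]\to\F_p$ return the coefficient of the identity. Note that $\tau(xy)=\tau(yx)$. For $X\subseteq G$, write $\widehat X=\sum_{g\in X}g$.

\begin{definition}
A \emph{weighted basis} of $\F_p[G]$ is a basis $\mathcal B$ with a function $w\colon\mathcal B\to\R$ such that for all $x,y,z\in\mathcal B$,
\[
\tau(xyz)\ne0\implies w(x)+w(y)+w(z)\le0.
\]
Let $\zeta_p(G)$ be the infimum of $\sum_{x\in\mathcal B}e^{-w(x)}$ over all weighted bases.
\end{definition}

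This is a form of Strassen's upper support functional \cite{Strassen}. Filtrations of modular group algebras were used for similar purposes by Petrov \cite{Petrov}, in \cite{BCCGU}, and by Sawin \cite{Sawin}. The following proposition is essentially known, and we prove it for completeness. Part (a) uses the leading-term argument of Sawin and Tao \cite{SawinTao}, and the example in part (c) is from \cite{Sawin}.

\begin{proposition}\label{prop:zeta}
For all groups $G$ and $H$ and every prime $p$,
\begin{enumerate}
\item[\textup{(a)}] $\capa(G)\le\zeta_p(G)$,
\item[\textup{(b)}] $\zeta_p(G\times H)\le\zeta_p(G)\,\zeta_p(H)$, and
\item[\textup{(c)}] $\zeta_p(G)\le|G|$, with strict inequality if $p$ divides $|G|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), fix an STPP construction and a weighted basis, and let $Z=\sum_{x\in\mathcal B}e^{-w(x)}$. For nonzero $f\in\F_p[G]$, let $w(f)$ be the least weight of a basis element occurring in $f$. By trilinearity, $\tau(ff'f'')\neq0$ implies $w(f)+w(f')+w(f'')\le0$.

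Choose real numbers $x_{i,s}$, $y_{i,t}$, and $z_{i,u}$, for $s\in S_i$, $t\in T_i$, and $u\in U_i$, that are linearly independent over $\mathbb Q$. Define injective functions on $A$, $B$, and $C$ by
\[
h_A(s^{-1}t)=x_{i,s}-y_{i,t},\qquad h_B(t^{-1}u)=y_{i,t}-z_{i,u},\qquad h_C(u^{-1}s)=z_{i,u}-x_{i,s}.
\]
Then $h_A(a)+h_B(b)+h_C(c)=0$ for every solution of $abc=1$. For $a\in A$, let $w_A(a)$ be the maximum of $w(f)$ over all
\[
f\in a+\operatorname{span}\{a'\in A: h_A(a')<h_A(a)\},
\]
and let $f_{A,a}$ attain it. Make the analogous definitions for $B$ and $C$. Suppose $abc=1$. Every other triple $(a',b',c')$ occurring in the expansion of $f_{A,a}f_{B,b}f_{C,c}$ has $h_A(a')+h_B(b')+h_C(c')<0$, so it is not a solution. Thus $\tau(f_{A,a}f_{B,b}f_{C,c})=1$, and hence
\begin{equation}\label{eq:weights}
w_A(a)+w_B(b)+w_C(c)\le0.
\end{equation}

Next, fix $\theta\in\R$, and let $\ell$ be the number of $x\in\mathcal B$ with $w(x)<\theta$. The span of the other basis elements meets the span of $A$ in a subspace of dimension at least $|A|-\ell$. The nonzero elements of this subspace have at least $|A|-\ell$ distinct leading terms with respect to $h_A$, and each such leading term $a$ has $w_A(a)\ge\theta$. Therefore at most $\ell$ elements of $A$ have $w_A(a)<\theta$. Integrating against $e^{-\theta}\,d\theta$ gives
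\[
\sum_i Z_{A,i}\le Z,\qquad\text{where } Z_{A,i}=\sum_{a\in A_i}e^{-w_A(a)},
\]
and likewise for $B$ and $C$.

Averaging \eqref{eq:weights} over $S_i\times T_i\times U_i$ shows that the means of $w_A$ on $A_i$, of $w_B$ on $B_i$, and of $w_C$ on $C_i$ have sum at most $0$. By Jensen's inequality, $Z_{A,i}Z_{B,i}Z_{C,i}\ge|A_i|\,|B_i|\,|C_i|=v_i^2$. H\"older's inequality now yields $\sum_i v_i^{2/3}\le Z$.

For (b), take the tensor product of two weighted bases and add the weights.

For (c), the zero weights give $\zeta_p(G)\le|G|$. If $p$ divides $|G|$, then $\widehat G$ lies in the kernel of the augmentation map $\epsilon$. Extend it to a basis of that kernel, and adjoin the identity. Give $\widehat G$ weight $2\theta>0$, the identity weight $-\theta$, and all other basis elements weight $0$. Since $\tau(\widehat Gyz)=\epsilon(y)\epsilon(z)$, this is a weighted basis. Hence $\zeta_p(G)\le|G|-2+e^{-2\theta}+e^{\theta}$, which is less than $|G|$ for small $\theta$.
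\end{proof}

\subsection{Symmetric and alternating groups}

\begin{theorem}\label{thm:sym}
For all sufficiently large $n$,
\[
n!\,e^{-4n/3}\le\capa(\Alt_n)\le\capa(\Sym_n)\le\zeta_2(\Sym_n)\le n!\,e^{-n/800}.
\]
\end{theorem}

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition of $n$, and let $f_\lambda$ be the number of standard Young tableaux of shape $\lambda$. A \emph{Young subgroup of shape $\lambda$} is the group of permutations preserving each block of a set partition of $\{1,\dots,n\}$ with block sizes $\lambda_1,\lambda_2,\dots$. We will use the following theorem of Murphy \cite{Murphy}; see also \cite[Theorem~3.20]{Mathas}, with the Hecke parameter equal to $1$.

\begin{theorem}[Murphy]\label{thm:murphy}
The ring $\Z[\Sym_n]$ has a $\Z$-basis consisting of $f_\lambda^2$ elements for each partition $\lambda$ of $n$, each of the form $g\widehat Yh$ with $g,h\in\Sym_n$ and $Y$ a Young subgroup of shape $\lambda$.
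\end{theorem}

Reducing modulo $2$ gives a basis of $\F_2[\Sym_n]$ in which each element has a shape. Our weights will depend only on the shape. For a positive integer $t$, let
\[
R_t(\lambda)=\lambda_1+\dots+\lambda_t\qquad\text{and}\qquad R'_t(\lambda)=\sum_j\min(\lambda_j,t)
\]
be the numbers of boxes in the first $t$ rows and in the first $t$ columns of $\lambda$, and set
\[
\Delta_t(\lambda)=2R_t(\lambda)-R'_{2t}(\lambda)-t^2.
\]

\begin{lemma}\label{lem:parity}
Let $x,y,z\in\F_2[\Sym_n]$ be Murphy basis elements of shapes $\lambda,\mu,\nu$. If $\tau(xyz)\ne0$, then for every $t\ge1$,
\[
\Delta_t(\lambda)+\Delta_t(\mu)+\Delta_t(\nu)\le0.
\]
\end{lemma}

\begin{proof}
Conjugation preserves the shape of a Young subgroup, so $x$, $y$, and $z$ are the sums over right cosets of Young subgroups $Y_1$, $Y_2$, and $Y_3$ of shapes $\lambda$, $\mu$, and $\nu$. Because $\tau(xyz)\neq0$, these cosets have representatives with $c_1c_2c_3=1$. Then
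\[
xyz=\widehat Y_1c_1\widehat Y_2c_2\widehat Y_3c_3=\widehat H_1\widehat H_2\widehat H_3,
\]
where $H_1=Y_1$, $H_2=c_1Y_2c_1^{-1}$, and $H_3=(c_1c_2)Y_3(c_1c_2)^{-1}$.

If subgroups $H$ and $H'$ contain a common transposition $\sigma$, then $1+\sigma$ is a right factor of $\widehat H$ and a left factor of $\widehat{H'}$. Since $(1+\sigma)^2=0$ in characteristic $2$, it follows that $\widehat H\widehat{H'}=0$. The value $\tau(\widehat H_1\widehat H_2\widehat H_3)$ is nonzero and is unchanged by cyclically permuting the factors, so no two of $H_1,H_2,H_3$ share a transposition. In terms of the corresponding set partitions $\mathcal P_1,\mathcal P_2,\mathcal P_3$, this says that two blocks from different partitions have at most one point in common.

Let $X_2$ be the union of the $t$ largest blocks of $\mathcal P_2$ (or of all its blocks, if there are fewer than $t$), and define $X_3$ in the same way from $\mathcal P_3$. Then $|X_2\cap X_3|\le t^2$, and each block of $\mathcal P_1$ contains at most $2t$ points of $X_2\cup X_3$. Therefore
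\[
R_t(\mu)+R_t(\nu)-t^2\le|X_2\cup X_3|\le\sum_j\min(\lambda_j,2t)=R'_{2t}(\lambda).
\]
Adding this inequality to its two cyclic analogues proves the lemma.
\end{proof}

The staircase $\lambda=(m,m-1,\dots,1)$, which is the shape used in the construction of \cite{CU}, has $\Delta_t(\lambda)=0$ whenever $2t\le m$. However, the shape of a uniformly random Murphy basis element follows the \emph{Plancherel measure} $f_\lambda^2/n!$, and such shapes behave quite differently.

To see this, we use the limit shape theorem \cite{LS,VK} (see also \cite[Chapter~1]{Romik}). Draw the diagram of $\lambda$ in the first quadrant with horizontal rows, and scale both axes by $n^{-1/2}$. Let $\Omega$ be the region bounded by the axes and the curve
\[
y(\vartheta)=\frac2\pi(\sin\vartheta-\vartheta\cos\vartheta),\qquad x(\vartheta)=y(\vartheta)+2\cos\vartheta\qquad(0\le\vartheta\le\pi).
\]
The theorem implies that under the Plancherel measure, the area of the symmetric difference of $\Omega$ and the scaled diagram tends to $0$ in probability.

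\begin{lemma}\label{lem:plancherel}
Let $t=\lfloor\sqrt n/\pi\rfloor$, and let $\lambda$ be distributed according to the Plancherel measure. For all sufficiently large $n$,
\[
\E\,e^{-\Delta_t(\lambda)/30}\le e^{-n/800}.
\]
\end{lemma}

\begin{proof}
We first estimate the mean of $\Delta_t$. Let $N(a)$ be the area of the part of $\Omega$ with $y\le a$. Since $y'(\vartheta)=(2/\pi)\vartheta\sin\vartheta$, integrating $x\,dy$ gives
\[
N(y(\vartheta))=\frac{y(\vartheta)^2}{2}+J(\vartheta),\qquad\text{where } J(\vartheta)=\frac{\sin2\vartheta-2\vartheta\cos2\vartheta}{2\pi}.
\]
The Plancherel measure is invariant under transposition, so $R'_{2t}$ has the same mean as $R_{2t}$. As $0\le R_t/n\le1$, the limit shape theorem gives
\[
\lim_{n\to\infty}\frac{\E\Delta_t}{n}=2N(1/\pi)-N(2/\pi)-\frac1{\pi^2}.
\]
We have $y(\pi/2)=2/\pi$ and $J(\pi/2)=1/2$. Let $\vartheta_0\in(0,\pi/2)$ satisfy $y(\vartheta_0)=1/\pi$. Then the limit equals $2J(\vartheta_0)-1/2-2/\pi^2$. Because $\sin(1.2)-1.2\cos(1.2)=0.497\ldots<1/2$, we have $\vartheta_0>1.2$. The function $J$ is increasing on $[0,\pi/2]$, so $J(\vartheta_0)>J(1.2)>0.389$. Hence the limit exceeds $0.778-0.5-0.2027>3/40$, and
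\begin{equation}\label{eq:mean}
\E\Delta_t\ge 3n/40
\end{equation}
for large $n$.

For concentration, take $n$ independent uniform points in the unit square. They define a uniformly random permutation, whose Robinson--Schensted shape $\lambda$ follows the Plancherel measure. By Greene's theorem \cite{Greene}, $R_t(\lambda)$ is the largest number of these points covered by $t$ increasing sequences, and $R'_{2t}(\lambda)$ is the largest number covered by $2t$ decreasing sequences. Moving one point changes each of these numbers by at most $1$, and so it changes $\Delta_t$ by at most $3$. The bounded differences inequality \cite{McDiarmid}, in its exponential moment form, therefore gives
\[
\E\,e^{-\theta\Delta_t}\le\exp\big(-\theta\,\E\Delta_t+9n\theta^2/8\big)
\]
for all real $\theta$. With $\theta=1/30$ and \eqref{eq:mean}, the exponent is at most $-n/400+n/800$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
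Let $t=\lfloor\sqrt n/\pi\rfloor$, and give each Murphy basis element of shape $\lambda$ the weight $\Delta_t(\lambda)/30$. This is a weighted basis by Lemma~\ref{lem:parity}. By Lemma~\ref{lem:plancherel},
\[
\zeta_2(\Sym_n)\le\sum_\lambda f_\lambda^2\,e^{-\Delta_t(\lambda)/30}\le n!\,e^{-n/800}.
\]
The two middle inequalities in the theorem follow from $\Alt_n\subseteq\Sym_n$ and Proposition~\ref{prop:zeta}(a).

For the lower bound, let $m$ be the largest integer with $m(m+1)/2\le n$. By \cite[Section~3]{CU}, the group $\Sym_{m(m+1)/2}$ has three subgroups of order $1!\,2!\cdots m!$ that satisfy the triple product property. Intersecting them with $\Alt_n$ and applying Stirling's formula gives
\[
\capa(\Alt_n)\ge\tfrac14(1!\,2!\cdots m!)^2=n!\,e^{-(2-\log2)n+O(\sqrt n\log n)},
\]
and $2-\log 2<4/3$.
\end{proof}

\begin{remark}
In the weighted basis above, at most $n!\,e^{-n/800}$ elements have nonpositive weight, and every triple with $\tau(xyz)\ne0$ includes one of them. Thus the multiplication tensor of $\F_2[\Sym_n]$ has slice rank at most $3\,n!\,e^{-n/800}$ for large $n$.
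\end{remark}

\begin{corollary}\label{cor:products}
There is an $n_0$ such that no direct product of symmetric and alternating groups of degrees at least $n_0$ can prove $\omega<3$. Furthermore, for each $M$ there is an $\varepsilon>0$ such that no direct product of symmetric groups, alternating groups, and groups of order at most $M$ can prove $\omega<2+\varepsilon$.
\end{corollary}

\begin{proof}
The number of partitions of $n$ is $e^{O(\sqrt n)}$, and $k(\Alt_n)\le2k(\Sym_n)$. By Theorem~\ref{thm:sym}, we can choose $n_0$ so that
\begin{equation}\label{eq:large}
\zeta_2(\Sym_n)\le|H|/k(H)^{1/3}\qquad\text{for } n\ge n_0 \text{ and } H\in\{\Sym_n,\Alt_n\}.
\end{equation}
Call these groups $H$ \emph{large}. A product $G$ of large groups embeds in the product of the corresponding symmetric groups. Since $k$ is multiplicative, Proposition~\ref{prop:zeta} gives $\capa(G)\le|G|/k(G)^{1/3}$, and the first claim follows from Lemma~\ref{lem:criterion}.

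For the second claim we may assume $M\ge \max(n_0!,2)$, so that each factor of $G$ is large or has order at most $M$. Assign the prime $2$ to each large factor, and assign a prime dividing its order to each other nontrivial factor. By Proposition~\ref{prop:zeta}(c), there is a $\delta\in(0,1/3]$, depending only on $M$, such that $\zeta_p(H)\le|H|/k(H)^\delta$ whenever $|H|\le M$ and $p$ divides $|H|$.

Let $G_p$ be the product of the factors to which $p$ is assigned. Proposition~\ref{prop:zeta} shows that $\capa(G)\le|G|/k(G_p)^\delta$; when $p=2$, we first enlarge the large alternating factors to symmetric groups and use \eqref{eq:large}. Since $k(G)=\prod_{p\le M}k(G_p)$, some $p$ has $k(G_p)\ge k(G)^{1/M}$. Now apply Lemma~\ref{lem:criterion} with $\delta/M$ in place of $\delta$.
\end{proof}

\section{Barriers for groups of Lie type}\label{sec:lie}

In this section we work over $\C$. All the groups are perfect, so $n(G)$ is the least dimension of a nontrivial irreducible representation.

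\subsection{A fourth-moment barrier}

We begin with two refinements of \eqref{eq:old}. Like the proof in \cite{BCGPU}, ours starts from Gowers' argument \cite{Gowers}. The first refinement keeps track of the contribution of the trivial representation to Parseval's identity. The second shows that a sparse set cannot concentrate on one matrix coefficient of a small representation, provided that the square of that coefficient involves no nontrivial small representations. Concentration and higher-moment estimates were used to improve on Gowers' bound for permutation groups in \cite{Eberhard,KL}.

\begin{definition}
A real number $D>0$ is a \emph{gap} for $G$ if, for every nontrivial $\pi\in\irr(G)$ with $d_\pi<D$, all nontrivial irreducible constituents of $\pi\otimes\overline\pi$ have dimension at least $D$.
\end{definition}

\begin{theorem}\label{thm:fourier}
Let $A$, $B$, and $C$ arise from an STPP construction in a nontrivial perfect group $G$. Set $K=|G|/(|A|\,|B|\,|C|)^{1/3}$ and $\eta=(K^3/|G|)^{1/2}$, and suppose $\eta<1$. Then
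\begin{equation}\label{eq:first}
(K-1)^3\ge(1-\eta)^2\,n(G).
\end{equation}
If $D$ is a gap for $G$ and $D'=(n(G)^{-2}+D^{-1})^{-1}$, then
\begin{equation}\label{eq:second}
K^3\ge(1-\eta)^4\min\left\{D,\ n(G)+\frac{D'}{K^2}\right\}.
\end{equation}
\end{theorem}

For comparison, when there is only one triple, \eqref{eq:old} is equivalent to $K^3\ge(1-\eta)^2n(G)$.

\begin{proof}
We take all representations to be unitary. For $X\subseteq G$, let $K_X=|G|/|X|$ and $\pi_X=|X|^{-1}\sum_{g\in X}\pi(g)$. Then $K_AK_BK_C=K^3$, and after a cyclic permutation we may assume $K_A\ge K$. Writing $\|\cdot\|$ for the Frobenius norm, Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_{\pi\ne1}d_\pi\|\pi_X\|^2=K_X-1.
\end{equation}
The equation $abc=1$ has $\sum_i v_i$ solutions, so Fourier inversion and \eqref{eq:holder} give
\[
1+\sum_{\pi\neq1}d_\pi\Tr(\pi_A\pi_B\pi_C)=\frac{|G|\sum_iv_i}{|A|\,|B|\,|C|}\le\eta.
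\]
Let $\sigma$ be the largest operator norm of $\pi_A$ over nontrivial $\pi\in\irr(G)$. Then $|\Tr(\pi_A\pi_B\pi_C)|\le\sigma\|\pi_B\|\,\|\pi_C\|$, and the Cauchy--Schwarz inequality and \eqref{eq:parseval} yield
\begin{equation}\label{eq:sigma}
(1-\eta)^2\le\sigma^2(K_B-1)(K_C-1).
\end{equation}
By \eqref{eq:parseval}, $n(G)\sigma^2\le K_A-1$. Moreover $(K_A-1)(K_B-1)(K_C-1)\le(K-1)^3$, by superadditivity of the geometric mean. This proves \eqref{eq:first}.

For \eqref{eq:second}, let $L=K^3/(1-\eta)^2$, so that $\sigma^2\ge K_A/L$ by \eqref{eq:sigma}. Choose a nontrivial $\pi$ and unit vectors $x,y$ with $\langle\pi_Ax,y\rangle=\sigma$. If $d_\pi\ge D$, then $D\sigma^2\le K_A$ by \eqref{eq:parseval}. Hence $L\ge D$, and we are done.

Suppose instead that $d_\pi<D$, and let $\varphi(g)=\langle\pi(g)x,y\rangle$. We give $G$ the uniform probability measure. By Schur orthogonality, $\E|\varphi|^2=1/d_\pi$. The function $|\varphi|^2$ is the matrix coefficient of $\pi\otimes\overline\pi$ between the unit vectors $x\otimes\overline x$ and $y\otimes\overline y$. Decompose $\pi\otimes\overline\pi$ orthogonally into irreducibles, and let $x_j$ and $y_j$ be the components of these vectors in the nontrivial summands, all of which have dimension at least $D$. Then $|\varphi|^2=1/d_\pi+\psi$, where $\psi$ has mean zero and
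\[
(\E|\psi|^2)^{1/2}\le\sum_j\frac{\|x_j\|\,\|y_j\|}{\sqrt D}\le\frac1{\sqrt D}.
\]
Thus $\E|\varphi|^4\le d_\pi^{-2}+D^{-1}\le1/D'$. Furthermore, $\varphi$ is orthogonal to $|\varphi|^2$, because $\pi$ is not a constituent of $\pi\otimes\overline\pi$.

Now let $f=K_A1_A$, so that $\E f^2=K_A$. The mean of $\varphi$ on $A$ is $\sigma$, and so the mean of $|\varphi|^2$ on $A$ is at least $\sigma^2$. Bessel's inequality for $f$ and the orthogonal functions $\varphi$ and $|\varphi|^2$ gives
\[
K_A\ge\frac{\sigma^2}{\E|\varphi|^2}+\frac{\sigma^4}{\E|\varphi|^4}\ge n(G)\sigma^2+D'\sigma^4.
\]
Substituting $\sigma^2\ge K_A/L$ and then $K_A\ge K$, we find that
\[
L\ge n(G)+\frac{D'K_A}{L}\ge n(G)+\frac{(1-\eta)^2D'}{K^2},
\]
which implies \eqref{eq:second}.
\end{proof}

\subsection{Simple groups of Lie type}

\begin{theorem}\label{thm:lie}
All but finitely many simple groups $G$ of Lie type satisfy $\capa(G)\le|G|/k(G)^{1/3}$.
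\end{theorem}

Write $G=\widetilde G/Z(\widetilde G)$, where $\widetilde G$ is the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group of rank $r$, with field parameter $q$. For the Suzuki and Ree groups, $q^2$ is the size of the field. All implied constants below are absolute, and we discard finitely many groups without further comment. The order formulas give $|G|=\Omega(q^{3r})$, and $q^r\to\infty$ as $|G|\to\infty$. We need the following published facts.

\begin{enumerate}
\item[(F1)] We have $k(G)\le k(\widetilde G)\le\min\{27.2q^r,\ q^r+68q^{r-1}\}$, and $\widetilde G$ has exactly $q^r$ semisimple classes \cite[Theorem~1.1 and Section~3.1]{FG}.

\item[(F2)] Macdonald's formulas \cite{Macdonald} (see \cite[Sections~3.2 and~3.3]{FG}) state that
\[
k(\SL(m,q))=\frac1{q-1}\sum_{e\mid\gcd(m,q-1)}\phi_2(e)\,k(\GL(m/e,q)),
\]
and likewise with $\SU$, $\GU$, and $q+1$ in place of $\SL$, $\GL$, and $q-1$. Here $\phi_2(1)=1$ and $\phi_2(e)\le e^2$. Also $k(\GL(m,q))\le q^m$, while $k(\GU(m,q))$ is the coefficient of $x^m$ in $\prod_{i\ge1}(1+x^i)/(1-qx^i)$.

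\item[(F3)] For the groups in Table~\ref{table:borderline}, $n(\widetilde G)\ge n_*$, with $n_*$ as listed there \cite{TZ}. For the others, $n(\widetilde G)$ is $\Omega(q^{2r-2})$ in type $B_r$ with $r\ge3$; $\Omega(q^{2r-1})$ in type $C_r$ with $r\ge2$ and $q$ even; $\Omega(q^{2r-3})$ in types $D_r$ and ${}^2D_r$ with $r\ge4$; and $\Omega(q^{r+1})$ in the exceptional types, including the twisted ones \cite{LandazuriSeitz,SZ}. Of course $n(G)\ge n(\widetilde G)$.

\item[(F4)] Let $\widetilde G$ be $\SU(m,q)$ with $m\ge5$, or $\Sp(2r,q)$ with $r\ge3$ and $q$ odd, and let $V$ be its natural module. It has \emph{Weil representations} $W$, one of dimension $q^m$ in the unitary case and two of dimension $q^r$ in the symplectic case. Each $W\otimes\overline W$ is isomorphic to the permutation representation $\C[V]$. The pointwise stabilizer of a nondegenerate plane in $V$ is $\SU(m-2,q)$ or $\Sp(2r-2,q)$, and the restriction of $W$ to it is a sum of Weil representations of that group, which have no trivial constituent \cite{Gerardin,Howe}. There is an absolute constant $c>0$ such that every nontrivial irreducible representation of $\widetilde G$ of dimension less than
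\begin{equation}\label{eq:D}
D=\begin{cases}cq^{2r-2}&\text{in the unitary case, where } r=m-1,\\ cq^{2r-1}&\text{in the symplectic case}\end{cases}
\end{equation}
is a constituent of a Weil representation \cite[Theorems~4.1 and~5.2]{TZ} (see also \cite{HM}).
\end{enumerate}

\begin{table}[ht]
\caption{The borderline families. The column $n_*$ is a lower bound for $n(G)$.}
\label{table:borderline}
\begin{center}
\begin{tabular}{llll}
\toprule
$G$ & $r$ & $n_*$ & upper bound for $k(G)-n_*$\\
\midrule
$\PSL(2,q)$ & $1$ & $(q-1)/\gcd(2,q-1)$ & $3$\\
$\PSL(m,q)$, $m\ge3$ & $m-1$ & $(q^m-q)/(q-1)$ & $O(m^3q^{m/2-1})$\\
$\PSU(4,q)$ & $3$ & $(q^4-q)/(q+1)$ & $2q^2+O(q)$\\
$\PSU(m,q)$, $m=3$ or $m\ge5$ & $m-1$ & $(q^m-q)/(q+1)$ & $O(q^{r-1})$\\
$\PSp(2r,q)$, $r\ge2$, $q$ odd & $r$ & $(q^r-1)/2$ & $O(q^{r-1})$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem:classes}
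The bounds in the last column of Table~\ref{table:borderline} hold.
\end{lemma}

\begin{proof}
The group $\PSL(2,q)$ has $q+1$ classes when $q$ is even and $(q+5)/2$ when $q$ is odd. For $m\ge3$, (F2) gives
\[
k(\SL(m,q))\le\frac{q^m+m^3q^{m/2}}{q-1}\le n_*+2+2m^3q^{m/2-1}.
\]

For the unitary groups, $n_*\ge q^r-q^{r-1}-1$, so the general bound follows from (F1). When $m=4$, (F2) gives $k(\GU(4,q))=q^4+2q^3+4q^2+5q+2$ and hence $k(\SU(4,q))=q^3+q^2+O(q)$, while $n_*=q^3-q^2+O(q)$.

Finally, the classes of $\PSp(2r,q)$ correspond to the orbits of multiplication by $-1$ on the classes of $\Sp(2r,q)$. The $q^r$ semisimple classes are indexed by their characteristic polynomials $f$, which are the monic palindromic polynomials of degree $2r$. Multiplication by $-1$ replaces $f(x)$ with $f(-x)$, so it fixes $q^{\lfloor r/2\rfloor}$ of these classes. By (F1), $k(\PSp(2r,q))\le(q^r+q^{\lfloor r/2\rfloor})/2+68q^{r-1}$.
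\end{proof}

\begin{lemma}\label{lem:gap}
For the groups in \textup{(F4)}, the number $D$ in \eqref{eq:D} is a gap for $G$.
\end{lemma}

\begin{proof}
Let $\pi$ be a nontrivial irreducible representation of $G$ with $d_\pi<D$, viewed as a representation of $\widetilde G$. It is a constituent of a Weil representation, so each nontrivial irreducible constituent $\rho$ of $\pi\otimes\overline\pi$ occurs in $\C[V]$. By Frobenius reciprocity, $\rho$ has a nonzero vector fixed by the stabilizer of some nonzero element of $V$. That element lies in a nondegenerate plane, and so $\rho$ has a nonzero vector fixed by the pointwise stabilizer of the plane. No Weil representation has such a vector. Therefore $\rho$ is not a constituent of a Weil representation, and $d_\rho\ge D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Suppose there are infinitely many counterexamples. By \eqref{eq:holder}, each has an STPP construction with $K^3<k$, where $k=k(G)$ and $K$ is as in Theorem~\ref{thm:fourier}. By (F1), $k=O(q^r)$, and so
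\[
\eta\le(k/|G|)^{1/2}=O(q^{-r}).
\]
We may assume that all the counterexamples fall under the same case below, and we let $|G|\to\infty$.

\smallskip\noindent\emph{Case 1: $G$ is not in Table~\ref{table:borderline}.} By (F3), $n(G)/q^r\to\infty$. However, \eqref{eq:first} gives $(1-\eta)^2n(G)<k=O(q^r)$, a contradiction.

\smallskip
In the remaining cases $n_*=\Theta(q^r)$, and hence $(1-\eta)^4n_*=n_*-O(1)$.

\smallskip\noindent\emph{Case 2: $G$ is $\PSL(m,q)$, $\PSU(3,q)$, $\PSU(4,q)$, or $\PSp(4,q)$ with $q$ odd.} By \eqref{eq:first},
\[
k>K^3\ge\Big(1+\big((1-\eta)^2n_*\big)^{1/3}\Big)^3\ge n_*+3n_*^{2/3}-O(1).
\]
For $\PSL(2,q)$ this contradicts $k-n_*\le3$. For $\PSL(m,q)$ with $m\ge3$, it contradicts Lemma~\ref{lem:classes} because
\[
\frac{m^3q^{m/2-1}}{n_*^{2/3}}\le m^3q^{-m/6-1/3}\to0.
\]
For $\PSU(3,q)$ and $\PSp(4,q)$, we have $k-n_*=O(q)$ and $n_*^{2/3}=\Theta(q^{4/3})$. For $\PSU(4,q)$, we have $k-n_*\le(2+o(1))q^2$ and $3n_*^{2/3}=(3+o(1))q^2$. Each of these is a contradiction.

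\smallskip\noindent\emph{Case 3: $G$ is $\PSU(r+1,q)$ with $r\ge4$, or $\PSp(2r,q)$ with $r\ge3$ and $q$ odd.} We apply \eqref{eq:second} with the gap $D$ from Lemma~\ref{lem:gap}. Since $n(G)^2=\Omega(q^{2r})$, we have $D'=\Omega(D)$. Since $D/q^r\to\infty$ and $K^3=O(q^r)$, the minimum in \eqref{eq:second} must eventually be its second term. Using $K^2=O(q^{2r/3})$, we obtain
\[
k>K^3\ge n_*-O(1)+\Omega(Dq^{-2r/3}).
\]
Lemma~\ref{lem:classes} now forces $Dq^{-2r/3}=O(q^{r-1})$. But the ratio of $Dq^{-2r/3}$ to $q^{r-1}$ is $cq^{r/3-1}\ge cq^{r/12}$ in the unitary case and $cq^{r/3}$ in the symplectic case, and both tend to infinity.
\end{proof}

\begin{remark}\label{rem:covers}
The proof also works for $\widetilde G$ and its central quotients, unless $\widetilde G=\Sp(2r,q)$ with $q$ odd and $r\le3$. Indeed, we used the passage to the simple group only to count classes in $\PSL(2,q)$ and $\PSp(2r,q)$ for odd $q$. When $r\ge4$, the crude bound $k=O(q^r)$ suffices in the symplectic part of Case~3, because $Dq^{-2r/3}/q^r=cq^{r/3-1}\to\infty$.
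\end{remark}

\subsection{All finite simple groups}

\begin{theorem}\label{thm:main}
All but finitely many nonabelian finite simple groups $G$ satisfy
\[
\capa(G)\le\frac{|G|}{k(G)^{1/3}},
\]
and therefore cannot prove $\omega<3$.
\end{theorem}

\begin{proof}
By the classification of finite simple groups, all but finitely many such $G$ are alternating or of Lie type. In the first case, apply Theorem~\ref{thm:sym} and \eqref{eq:large}; in the second, apply Theorem~\ref{thm:lie}. The last assertion follows from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{corollary}\label{cor:main}
There is an $\varepsilon>0$ such that no nonabelian finite simple group can prove $\omega<2+\varepsilon$. In particular, no family of finite simple groups can prove $\omega=2$ via the triple product property.
\end{corollary}

\begin{proof}
Each of the finitely many exceptions to Theorem~\ref{thm:main} has $\capa(G)<|G|$ by Proposition~\ref{prop:zeta}, so Lemma~\ref{lem:criterion} applies to it with some $\delta>0$. The only other simple groups are cyclic, and a single triple in an abelian group has $|S|\,|T|\,|U|\le|G|$ \cite[Lemma~3.1]{CU}, which cannot prove $\omega<3$.
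\end{proof}

\section{Open problems}\label{sec:open}

We do not know whether Theorem~\ref{thm:main} has any exceptions at all, in the sense that some nonabelian simple group proves $\omega<3$. The constant $1/800$ is far too small for Theorem~\ref{thm:sym} to say anything about alternating groups of moderate degree. What is the true exponential rate of $\capa(\Sym_n)/n!$? The three families of covering groups excluded in Remark~\ref{rem:covers} also remain to be treated.

The most significant remaining question concerns direct products. Corollary~\ref{cor:products} relies on the multiplicativity of $\zeta_p$, and we have no multiplicative version of Theorem~\ref{thm:fourier}. In particular, the question from \cite{BCGPU} about $\SL(n,q)^m$ with both $m$ and $q$ growing is still open. Is there an $\varepsilon>0$ such that no direct product of nonabelian simple groups can prove $\omega<2+\varepsilon$?

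Finally, Theorem~\ref{thm:sym} shows that the capacity of $\Sym_n$ is far smaller than what is needed to rule out nontrivial bounds on $\omega$. Is the same true for groups of Lie type of large rank? For example, is there a $\delta>0$ such that $\capa(G)\le|G|^{1-\delta}$ for every simple group of Lie type?

\end{document}
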